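\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{{\cal M}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Perturbatively Stable $AdS$ Vacua\\[4pt] from Dilaton Tadpoles and Form Fluxes}

\vspace{24pt}{\sc\large Abstract}
\end{center}

\noindent
We show that the $USp(32)$ and $U(32)$ orientifolds have smooth $AdS_3\times\RP_3\times S_4$ vacua in which no bosonic Kaluza--Klein mode violates the Breitenlohner--Freedman bound. Stability holds on infinitely many explicit intervals of a flux ratio, which form a set of asymptotic density one. In each interval the string coupling and the curvatures can be made arbitrarily small. In contrast, every smooth quotient of the $AdS_3\times S_7$ vacuum is unstable. We also show that the $AdS_7\times S_3$ vacuum of the $SO(16)\times SO(16)$ model is perturbatively stable without any projection, since its reported tachyon is pure gauge, and we obtain stable heterotic $AdS_5$, $AdS_4$ and $AdS_3$ vacua. The results follow from closed equations for the spectrum of the two--derivative theory, gauge fields included, that are exact in the tadpole.

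\section{\sc Introduction and Setup}

Without supersymmetry, a solution of the string equations comes with no guarantee of stability. The difficulty is already present in the three non--tachyonic ten--dimensional models: the $USp(32)$ orientifold \cite{bsb}, the $U(32)$ 0'B orientifold \cite{0b} and the $SO(16)\times SO(16)$ heterotic string \cite{het}. Mourad and Sagnotti \cite{ms} showed that form fluxes can balance their dilaton potentials at weak coupling and small curvature. With vanishing gauge fields this yields $AdS_7\times S_3$ for the heterotic model and $AdS_3\times S_7$ for the orientifolds, a solution that had also appeared in \cite{gm}.

The orientifold vacuum violates the Breitenlohner--Freedman (BF) bound \cite{bf} in the harmonics of degrees $2,3,4$ \cite{gm,bms}. Basile, Mourad and Sagnotti \cite{bms} looked for projections that remove them, but all their examples have fixed points. They also reported an unstable harmonic of degree one in $AdS_7\times S_3$, which an antipodal projection eliminates. Later spectral work addressed the heterotic model, on backgrounds with string--size tori \cite{tori} and on $AdS_4\times S_3\times S_3$ \cite{brs}. Further solutions were found in \cite{raucci} and by Raucci and Tomasiello \cite{rt}, whose list contains the product backgrounds that we use below. To our knowledge, however, no smooth, weakly coupled and perturbatively stable vacuum has been exhibited for either orientifold.

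In this letter we provide such vacua. The orientifold solutions $AdS_3\times\RP_3\times\M_4$, with $\M_4$ an Einstein manifold, depend on a parameter $\mu$ that measures the magnetic flux density in units of the tadpole. For $\mu\geq8$ we derive a necessary and sufficient condition for their stability, eq.~\eqref{criterion}. It shows that the dangerous Laplace eigenvalues of $\M_4$ lie in a window that moves with $\mu$ but has bounded width. The window therefore fits into the widening gaps of the spectrum of $S_4$. For the heterotic solutions $AdS_d\times S_3\times\M_{7-d}$, with $d=3,4,5,7$ and $\M_{7-d}$ hyperbolic (a point if $d=7$), we determine exactly which ones are stable. Our harmonic analysis follows the methods developed for Freund--Rubin vacua and their products \cite{fr,products}.

The three models can be treated together starting from
\begin{equation}
{\cal S}=\frac{1}{2k_{10}^2}\int d^{10}x\sqrt{-g}\;e^{-2\Phi}\Big\{R+4(\partial\Phi)^2-\frac1{12}H^2-\frac14\,{\rm tr}\,{\cal F}^2-T\,e^{-2\kappa\Phi}\Big\}\ , \label{action}
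\end{equation}
where $T>0$ and spheres have $R>0$. For the heterotic model $\kappa=-1$, $g$ is the string metric $G$ and $\Phi$ is the dilaton $\phi$. For the orientifolds $\kappa=+1$, $g=e^{-\phi}G$ and $\Phi=-\phi$. The three--form $H$ contains the Yang--Mills Chern--Simons form, with the same strength as in ten--dimensional supergravity. For ${\cal F}=0$, and with $U=Te^{-2\kappa\Phi}$, the field equations are
\begin{gather}
R_{MN}+2\nabla_M\nabla_N\Phi-\tfrac14H_{MPQ}H_N{}^{PQ}=\tfrac{\kappa}{2}\,U g_{MN}\ ,\qquad \nabla^M\big(e^{-2\Phi}H_{MNP}\big)=0\ ,\nonumber\\
2\,\Box\Phi-4(\partial\Phi)^2+\tfrac16H^2=(1-4\kappa)\,U\ . \label{eom}
\end{gather}
For a constant dilaton $U=Tg_s^2$ in all three models, and we choose the unit of length so that $U=2$.

We label the factors of $AdS_d\times S_3\times\M$ by $i=1,2,3$, and allow free quotients of $S_3$. The manifold $\M$ is closed and Einstein. The flux is a sum of constant multiples $H_i$ of the volume forms of $S_3$ and, when $d=3$, of $AdS_3$. Let $q_i=\frac16H_i^2$, so that $q_2>0$ and $q_3=0$, while $q_1<0$ for $d=3$ and $q_1=0$ otherwise. If the $i$--th factor has Ricci tensor $\rho_i\,g_i$, eqs.~\eqref{eom} reduce to
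\begin{equation}
\rho_i=\kappa+\frac{q_i}{2}\ ,\qquad q_1+q_2=2-8\kappa\ . \label{background}
\end{equation}
These are solutions of \cite{ms,rt}. The BF bound for scalars in $AdS_d$ of radius $L$ reads
\begin{equation}
m^2\geq-\beta\ ,\qquad \beta=\frac{(d-1)^2}{4L^2}=-\frac{d-1}{4}\,\rho_1\ . \label{bf}
\end{equation}
We call a vacuum \emph{stable} if all bosonic Kaluza--Klein modes have real $m^2$, with $m^2\geq-\beta$ for scalars and $m^2\geq0$ for vectors, forms and gravitons. The ranges that we shall need are
\begin{equation}
\kappa=1:\quad d=3\ ,\ \ q_2\geq8\ ;\qquad\qquad \kappa=-1:\quad q_2\geq10\ ,\ \ \beta\geq\tfrac34\ . \label{ranges}
\end{equation}

\section{\sc Spectra of $AdS\times S_3\times\M$ Solutions of 10D Non--Tachyonic Models}

Let $h_{MN}$, $b_{MN}$ and $\varphi$ be the perturbations of the metric, of the two--form and of $\Phi$, and define
\begin{equation}
w=\tfrac12\,h^M{}_M-2\varphi\ ,\qquad Z_N=\nabla^Mh_{MN}-\nabla_Nw-\tfrac12H_N{}^{PQ}b_{PQ}\ .
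\end{equation}
Since the background $H$ is covariantly constant, the linearization of eqs.~\eqref{eom} is
\begin{align}
&(\Delta-2\kappa)h_{MN}-H_M{}^{PQ}\nabla_Pb_{QN}-H_N{}^{PQ}\nabla_Pb_{QM}+H_{MPQ}H_{NR}{}^Qh^{PR}\nonumber\\
&\hspace{6.2cm}+\nabla_MZ_N+\nabla_NZ_M+4\varphi\,g_{MN}=0\ ,\label{linh}\\
&\nabla^M(db)_{MNP}+H_{MNP}\big(\nabla^Mw-\nabla_Qh^{QM}\big)-H_{MQP}\nabla^Mh^Q{}_N-H_{MNQ}\nabla^Mh^Q{}_P=0\ ,\label{linb}\\
&(2\Delta+16-4\kappa)\varphi-\tfrac13H^{MNP}(db)_{MNP}+\tfrac12H_{MPQ}H_N{}^{PQ}h^{MN}=0\ .\label{linphi}
\end{align}
Here $\Delta$ is the Lichnerowicz operator, equal to $-\Box$ on scalars. On a factor with flux
\begin{equation}
H_{MPQ}H_{NR}{}^Q=q_i\,(g_{MN}g_{PR}-g_{MR}g_{PN})\ . \label{HH}
\end{equation}
The Lichnerowicz operators of the three factors commute with these equations. We denote their eigenvalues by $x_i$, and set
\begin{equation}
\lambda=x_2+x_3\ ,\qquad X=x_1+\lambda\ ,\qquad X_*=\lambda+\beta\ .
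\end{equation}
Scalars, vectors and forms in $AdS$ have $m^2=-x_1=\lambda-X$. A scalar is thus unstable precisely when $X$ is not real or $X>X_*$.

On each factor, all fields can be built from scalars, transverse vectors, transverse traceless (TT) tensors and co--closed two--forms, and the equations do not mix these types. On a factor with flux, co--closed two--forms are duals of gradients and belong to the scalar type. As usual \cite{fr,products}, we apply the decomposition also along $AdS$. It degenerates there only for scalars or vectors with special non--negative values of $m^2$, which cannot violate the bounds.

\paragraph{Tensor modes.}
For a TT tensor on the $i$--th factor, eqs.~\eqref{linh} and \eqref{HH} give $X=2\rho_i$. For $i=1$ this describes gravitons of Fierz--Pauli squared mass $\lambda\geq0$. For $i=2,3$ it describes scalars with
\begin{equation}
m^2=\lambda-2\rho_i\ . \label{TT}
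\end{equation}
On an $n$--dimensional space of constant curvature $K$, $\Delta-2\rho_i=-\nabla^2+2K$ on TT tensors. This operator is positive for $K>0$. For $K<0$, integrating $|\nabla_ah_{bc}-\nabla_bh_{ac}|^2\geq0$ gives $-\nabla^2\geq n|K|$, so that it is non--negative. Spheres and hyperbolic manifolds therefore give $m^2\geq0$. Co--closed two--forms on factors without flux obey free equations, and have $m^2=\lambda\geq0$.

\paragraph{Vector modes.}
Define $(CV)_M=H_M{}^{PQ}\nabla_PV_Q$. By eq.~\eqref{HH}, a transverse vector $V$ on the $i$--th factor can be chosen so that $CV=cV$, with $c^2=q_ix_i$. Gauge transformations remove the components proportional to $\nabla_{(M}V_{N)}$ and to $dV$, leaving
\begin{equation}
h=V\otimes W+W\otimes V\ ,\qquad b=V\otimes W'-W'\otimes V\ ,
\end{equation}
where $W$ and $W'$ are one--forms on the product of the other factors. The components of eqs.~\eqref{linh} and \eqref{linb} along the $i$--th factor force $W$ and $W'$ to be divergence--free, unless $V$ is Killing or closed. For an internal $V$ of this kind, the unused gauge transformation shifts $W$ or $W'$ by a gradient. It then enforces the same condition, except when $X=x_i$, in which case $m^2=\lambda-x_i\geq0$.

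The mixed components now read $(X-2\kappa)W=(c-C)W'$ and $XW'=(c-C)W$. If $c'$ is the eigenvalue of $C$ on $W$ and $W'$, it follows that
\begin{equation}
X(X-2\kappa)=(c-c')^2\ . \label{vector}
\end{equation}
Each of these modes involves a transverse one--form on the internal space. Bochner's inequality $\int|dV|^2\geq2\int{\rm Ric}(V,V)$ gives $\lambda\geq\max(0,2\kappa)$, and for a transverse vector on $S_3$ it gives $x_2\geq2\kappa+q_2$. Hence
\begin{equation}
\lambda(\lambda-2\kappa)\geq c_2^2\ , \label{bochner}
\end{equation}
where $c_2=\pm\sqrt{q_2x_2}$ if the mode contains a transverse vector on $S_3$, and $c_2=0$ otherwise.

Unless the mode contains a transverse vector on $AdS_3$, the right--hand side of eq.~\eqref{vector} is $c_2^2$. Both roots are then real and at most $\lambda$, so that $m^2\geq0$. For a transverse vector on $AdS_3$ we write $c=\sqrt{-q_1}\,s$, so that $m^2=s^2$ and
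\begin{equation}
(\lambda-s^2)(\lambda-s^2-2\kappa)-\big(\sqrt{-q_1}\,s-c_2\big)^2=0\ .
\end{equation}
This quartic is non--negative at $s=0$ by eq.~\eqref{bochner}, non--positive at $s=\pm\sqrt\lambda$ and positive for large $|s|$. Its four roots are therefore real, the borderline cases following by continuity after a small increase of $\lambda$. Again $m^2\geq0$.

\paragraph{Gauge fields.}
We take the gauge bundle and its connection to be trivial. The fluctuations ${\cal A}$ then decouple from eqs.~\eqref{linh}--\eqref{linphi}, but they feel the flux through the Chern--Simons term. In Lorenz gauge
\begin{equation}
\big(\Delta\pm C+m_A^2\big){\cal A}=0\ .
\end{equation}
Here $m_A^2=0$, except for the $U(1)$ vector of the 0'B model, which absorbs the axion and has $m_A^2>0$. Modes with $C{\cal A}=0$ have $m^2=\lambda+m_A^2$. Transverse vectors on $AdS_3$ obey $s^2\mp\sqrt{-q_1}\,s=\lambda+m_A^2$, whose roots are real. The only modes that can be tachyonic are transverse vectors on $S_3$, which give scalars with
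\begin{equation}
m^2=x_2\pm\sqrt{q_2x_2}+x_3+m_A^2\ . \label{gauge}
\end{equation}
The four--form of the 0'B model is a free field at this order, and has $m^2=\lambda\geq0$.

\paragraph{Scalar modes.}
Let $Y$ be a product of scalar eigenfunctions, and let $\nabla_i$ be the gradient along the $i$--th factor. The mixed two--forms $d_id_jY$ decouple, and are either closed or have $X=0$. Diffeomorphisms remove the terms $\nabla_i\nabla_iY$ from $h$, and the remaining blocks are
\begin{equation}
h_{ii}=\psi_i\,g_i\,Y\ ,\qquad h_{ij}=\chi_{ij}\nabla_i\nabla_jY\quad(i\neq j)\ ,\qquad b=\sum_iu_i\,\iota_{\nabla_iY}H_i\ ,\qquad\varphi=\varphi_0Y\ .
\end{equation}
In terms of
\begin{equation}
K_i=\psi_i-\sum_{j\neq i}x_j\chi_{ij}-\frac wY\ ,\qquad v_i=3\psi_i+2x_iu_i\ ,
\end{equation}
one has $Z=\sum_i(K_i-q_iu_i)\nabla_iY$, and eqs.~\eqref{linh}--\eqref{linphi} become
\begin{align}
\big[(X-2\kappa+2q_i)\psi_i+2q_ix_iu_i+4\varphi_0\big]\,g_iY+2K_i\,\nabla_i\nabla_iY&=0\ ,\label{s1}\\
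\big[(X-2\kappa)\chi_{ij}+K_i+K_j-q_iu_i-q_ju_j\big]\,\nabla_i\nabla_jY&=0\ ,\label{s2}\\
\big[Xu_i+2\psi_i+K_i\big]\,\iota_{\nabla_iY}H_i&=0\ ,\label{s3}\\
(2X+16-4\kappa)\varphi_0+q_1v_1+q_2v_2&=0\ .\label{s4}
\end{align}
We set aside $X=0$ and $X=2\kappa$. They correspond to $m^2=\lambda$ and $m^2=\lambda-2\kappa$, which obey the bound in the ranges \eqref{ranges}, since $\beta\geq3$ when $\kappa=1$.

On a factor with flux where the two tensors in eq.~\eqref{s1} are independent, one finds $K_i=0$, $\psi_i=-Xu_i/2$ and
\begin{equation}
P_i\,u_i=8\varphi_0\ ,\qquad P_i=X(X-2\kappa+2q_i)-4q_ix_i\ . \label{Pi}
\end{equation}
We regard the $P_i$ as quadratic polynomials in $X$, with $x_1=X-\lambda$. Because of the identity $q_i(3X-4x_i)=P_i-X(X-2\rho_i)$, eq.~\eqref{Pi} implies
\begin{equation}
q_iv_i=-4\varphi_0\,(1-Xr_i)\ ,\qquad r_i=\frac{X-2\rho_i}{P_i}\ . \label{vi}
\end{equation}
This also holds, trivially, if $q_1=0$, when $r_1=1/X$.

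On $S_3$, where $x_2=\ell(\ell+2)\rho_2/2$, the two lowest harmonics need separate treatment. For $\ell=0$, eq.~\eqref{s1} gives $(X-2\kappa+2q_2)v_2=-12\varphi_0$, which agrees with eq.~\eqref{vi}. For $\ell=1$ one has $\nabla_2\nabla_2Y=-\frac13x_2\,g_2Y$, so that eq.~\eqref{s1} is a \emph{single} equation. Eliminating $K_2$ by eq.~\eqref{s3} gives
\begin{equation}
(X+3q_2)\,v_2=-12\varphi_0\ . \label{ell1}
\end{equation}
In this case $P_2=(X-2\rho_2)(X+3q_2)$, and eq.~\eqref{vi} holds once the common factor in $r_2$ is cancelled. There is also a residual diffeomorphism along $\nabla_2Y$, under which
\begin{equation}
\delta u_2=\delta\chi_{2j}=1\ ,\qquad\delta\psi_2=-\tfrac23x_2\ ,\qquad\delta v_2=0\ ,\qquad\delta K_2=2\rho_2-X\ . \label{residual}
\end{equation}

Substituting eq.~\eqref{vi} in eq.~\eqref{s4} yields $2Xf(X)\,\varphi_0=0$, where
\begin{equation}
f(X)=1+\frac{4-2\kappa}{X}+2r_1(X)+2r_2(X)\ . \label{f}
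\end{equation}
Away from $X=0$, $X=2\kappa$ and the poles of $r_2$, every physical mode corresponds to a zero of $f$. To prove this, note first that
\begin{equation}
P_1(2\rho_1)=2q_1(2\lambda-\rho_1)<0\quad(q_1\neq0)\ ,\qquad P_2(2\rho_2)=2q_2(3\rho_2-2x_2)<0\quad(\ell\geq2)\ . \label{signs}
\end{equation}
If $\varphi_0\neq0$, then $P_1\neq0$ by eq.~\eqref{Pi}, and hence $f(X)=0$. If $\varphi_0=0$, then $v_2=0$, and eq.~\eqref{s4} gives $q_1v_1=0$. For $q_1\neq0$ this combines with $P_1u_1=0$ into $X(X-2\rho_1)u_1=0$, and eq.~\eqref{signs} shows that $u_1=0$. Similarly $u_2$ and all the $\psi_i$ vanish, by eqs.~\eqref{s1} and \eqref{Pi}. The only exceptions are first harmonics of round spheres, for which these coefficients are removed by eq.~\eqref{residual} or its analogue on $\M$. The $K_i$ and $\chi_{ij}$ that are present then vanish by eqs.~\eqref{s1} and \eqref{s2}, so that the mode is pure gauge.

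Conversely, let $X\neq0,2\kappa$ be a zero of $f$ with $P_2\neq0$. For $i=1,2,3$ take
\begin{equation}
\varphi_0=1\ ,\qquad u_i=\frac8{P_i}\ ,\qquad\psi_i=-\frac{Xu_i}2\ ,\qquad\chi_{ij}=\frac{q_iu_i+q_ju_j}{X-2\kappa}\ .
\end{equation}
Then $(X-2\kappa)\psi_i=-4+(X-2x_i)q_iu_i$, and the definition of $K_i$ gives $(X-2\kappa)K_i=2Xf(X)=0$. All of eqs.~\eqref{s1}--\eqref{s4} hold, and the mode is physical because $\varphi$ is gauge invariant.

\paragraph{Location of the scalar masses.}
By eq.~\eqref{signs}, the zero of $r_1$ lies between its two real poles when $q_1\neq0$, and the same holds for $r_2$ when $\ell\geq2$. The residues are thus positive, as they plainly are for $q_1=0$ and for $\ell=1$. For $\ell=0$ the only negative residue of $r_2$ is at $X=0$. The total residue of $f$ there is at least $4-2\kappa-(q_2+2\kappa)/(q_2-\kappa)$, which is positive in the ranges \eqref{ranges}. Therefore
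\begin{equation}
f(X)=1+\sum_k\frac{a_k}{X-p_k}\ ,\qquad a_k>0\ ,\quad p_k\in\mathbb R\ . \label{poles}
\end{equation}
Such a function has only real zeros, since ${\rm Im}\,f\neq0$ off the real axis. It decreases between its poles and is positive beyond the last one.

The poles of $r_2$ all lie below $X_*$. For $\ell=0,1$ they are not positive. For $\ell\geq2$, $P_2$ increases for $X>0$, and $X_*\geq x_2+\beta$. Moreover $P_2(x_2+\beta)$ increases with $x_2\geq4\rho_2$, so that
\begin{equation}
P_2(X_*)\ \geq\ q_2(6\beta+4\kappa)+(\beta+2\kappa)(\beta+4\kappa)\ >\ 0\ .
\end{equation}
The last inequality is clear for $\kappa=1$, while for $\kappa=-1$ the middle expression is at least $\beta^2+54\beta-32$. Since $P_1(0)\leq0$, at most one pole of $f$ exceeds $X_*$, namely the larger root of $P_1$. We conclude that \emph{a scalar harmonic gives rise to an instability if and only if}
\begin{equation}
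P_1(X_*)<0\qquad{\rm and}\qquad f(X_*)>0\ . \label{test}
\end{equation}
For $d=3$, where $\beta=-(2\kappa+q_1)/4$,
\begin{equation}
P_1(X_*)=(X_*+q_1)^2-2\kappa\,(X_*-q_1)\ , \label{P1star}
\end{equation}
and this formula also holds for the other values of $d$, where $q_1=0$.

Two comparisons with earlier work are available. For $\kappa=1$ and $q_2=0$, the equation $f=0$ becomes $(X+4)(X^2+12X-24\lambda)=0$. The eigenvalues $\lambda=n(n+6)/6$ of $S_7$ then give a branch $m^2L^2=n(n-6)/6$, which is unstable for $n=2,3,4$, as in \cite{gm,bms}. In addition, the derivation of eq.~\eqref{vector} applies to $AdS_4\times S_3\times S_3$, with flux densities $q+\tilde q=10$. A product of two Killing vectors has $\lambda=6$, and violates the bound when $\sqrt{q(q-2)}+\sqrt{\tilde q(\tilde q-2)}>\sqrt{945}/4$. The flux numbers are proportional to $q^{1/2}(q-2)^{-3/2}$, so that the threshold for their ratio is about $4.67$, as in \cite{brs}.

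\subsection{\sc Stable $AdS_3\times\RP_3\times S_4$ Solutions in 10D Orientifolds}

Let us first see why $S_7$ has to be abandoned. According to the classification of spherical space forms \cite{wolf}, a finite group $\Gamma$ of isometries acting freely on $S_7$ is conjugate to a subgroup of $U(4)$. Furthermore, each irreducible summand of $\mathbb C^4$ is induced from a representation of dimension one or two of a subgroup. Hence $\Gamma$ permutes the terms of an orthogonal splitting $\mathbb C^4=\bigoplus_kV_k$ with $\dim_{\mathbb C}V_k\leq2$. If $z_k$ is the component of $z$ in $V_k$, the quartic $\sum_k|z_k|^4$ is invariant, and it is not constant on $S_7$. It thus contains an invariant harmonic of degree two or four. Both degrees are unstable, so that \emph{no smooth quotient $AdS_3\times S_7/\Gamma$ is stable}.

We now turn to $AdS_3\times\RP_3\times\M_4$, and write
\begin{equation}
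q_2=\mu\geq8\ ,\qquad q_1=-(\mu+6)\ ,\qquad\beta=1+\frac\mu4\ ,\qquad\rho_3=1\ .
\end{equation}
The gauge modes \eqref{gauge} have $m^2>0$, because transverse vectors on $S_3$ have $x_2\geq\mu+2$. Only scalar harmonics and TT tensors on $\M_4$ remain to be examined. In terms of
\begin{equation}
y=X_*-\mu-6=\lambda-5-\frac{3\mu}4\ ,
\end{equation}
eq.~\eqref{P1star} reads
\begin{equation}
P_1(X_*)=(y-1)^2-4\mu-25\ . \label{P1y}
\end{equation}
For $\ell\geq2$ one has $\lambda\geq2\mu+4$, and hence $y-1\geq\frac54\mu-2$. Then $P_1(X_*)>0$ for $\mu\geq8$, and all these harmonics are stable, whatever their dependence on $\M_4$.

The harmonics with $\ell=1$ are absent on $\RP_3$. This projection is necessary. On $S_3$, the one with $x_3=0$ has $X_*=\mu+\frac52$, $P_1(X_*)=-4\mu-\frac{19}4$ and
\begin{equation}
X_*f(X_*)=2+\frac{4X_*}{8\mu+5}-\frac{33X_*}{16\mu+19}\ >\ 2-\frac{25X_*}{16\mu+19}\ >\ 0\ ,
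\end{equation}
so that it is unstable by eq.~\eqref{test}.

For $\ell=0$, $\lambda$ is a Laplace eigenvalue of $\M_4$. Clearing denominators in eq.~\eqref{f} gives
\begin{gather}
Q(X)\equiv X(X+2\mu-2)\,P_1\,f=N(X)\,P_1+2X(X+\mu+4)(X+2\mu-2)\ ,\nonumber\\
N(X)=X^2+2(\mu+1)X+2\mu-8\ .
\end{gather}
Since $X_*\geq3$, one has $N(X_*)>8\mu$. Thus $Q(X_*)$ is positive when $P_1(X_*)\geq0$, and the two conditions \eqref{test} are together equivalent to $Q(X_*)<0$. Now $P_1(X_*)=y^2-12-2(X_*+\mu)$, while
\begin{equation}
X(X+\mu+4)(X+2\mu-2)-(X+\mu)N(X)=2\mu\,(X-\mu+4)\ .
\end{equation}
It follows that $Q(X_*)=(y^2-12)N(X_*)+4\mu(y+10)$.

Taking eq.~\eqref{TT} into account, we have obtained the complete criterion. \emph{For $\mu\geq8$, the vacuum $AdS_3\times\RP_3\times\M_4$ is stable if and only if $\Delta\geq1-\frac\mu4$ on the TT tensors of $\M_4$, and every Laplace eigenvalue $\lambda$ of $\M_4$ satisfies}
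\begin{equation}
\Big(\lambda-5-\frac{3\mu}4\Big)^2\ \geq\ 12-\frac{\mu\,(4\lambda+20-3\mu)}{N\big(\lambda+1+\frac\mu4\big)}\ . \label{criterion}
\end{equation}

This inequality holds strictly whenever
\begin{equation}
\Big|\lambda-5-\frac{3\mu}4\Big|\geq2\sqrt3\ . \label{window}
\end{equation}
Indeed, for $y\geq-10$ both terms of $Q(X_*)$ are then non--negative, and they do not vanish together. For $y<-10$ one has $Q(X_*)/N(X_*)>y^2-12-|y|/2>0$. Little is lost in passing to eq.~\eqref{window}: for $|y|\leq3$ one finds $N(X_*)>40\mu$, and hence $Q(X_*)<0$. The magnetic flux therefore moves the unstable window up the spectrum of $\M_4$, while its width stays between $6$ and $4\sqrt3$.

On $S_4$ the condition on TT tensors always holds, and the Laplace eigenvalues are $\lambda_n=n(n+3)/3$. The gap $\lambda_{n+1}-\lambda_n=(2n+4)/3$ exceeds $4\sqrt3$ for $n\geq9$. Placing the window in one of these gaps gives our main result. \emph{In both orientifolds, $AdS_3\times\RP_3\times S_4$ is stable, with every scalar strictly above the BF bound, whenever}
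\begin{equation}
\frac49\Big(n^2+3n-15+6\sqrt3\Big)\ \leq\ \mu\ \leq\ \frac49\Big(n^2+5n-11-6\sqrt3\Big)\ ,\qquad n=9,10,\ldots \label{intervals}
\end{equation}
The lengths of these intervals grow linearly with $n$, while consecutive ones are separated by the fixed distance $16/\sqrt3$. The stable values of $\mu$ thus have asymptotic density one. For example, if $\mu=46$ the window is centered at $79/2$. The nearest eigenvalues are $\lambda_9=36$ and $\lambda_{10}=130/3$, whose distances $7/2$ and $23/6$ from the center both exceed $2\sqrt3$.

It remains to check that these values of $\mu$ are compatible with flux quantization and weak coupling. Restoring units, the string--frame radii are
\begin{equation}
L^2=\frac{8}{(\mu+4)\,Tg_s}\ ,\qquad R_3^2=\frac{8}{(\mu+2)\,Tg_s}\ ,\qquad R_4^2=\frac{6}{Tg_s}\ .
\end{equation}
The two quantized fluxes, $h_3=\int_{\RP_3}H$ and $h_7=\int_{\RP_3\times S_4}e^{-2\Phi}\star H$, have magnitudes determined by
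\begin{equation}
h_3=\frac{16\pi^2}{Tg_s^2}\,\frac{\mu^{1/2}}{(\mu+2)^{3/2}}\ ,\qquad\frac{h_7}{h_3^2}=\frac6T\,\frac{(\mu+6)^{1/2}(\mu+2)^{3/2}}{\mu}\ .
\end{equation}
The last function is strictly increasing for $\mu\geq8$. Each interval \eqref{intervals} therefore corresponds to an interval of $h_7/h_3^2$, which for large $h_3$ contains a number of allowed values of $h_7$ that grows like $h_3^2$. Along these families
\begin{equation}
g_s\sim h_3^{-1/2}\ ,\qquad L,\ R_3,\ R_4\sim h_3^{1/4}\ ,
\end{equation}
so that the coupling and the curvatures become arbitrarily small. The internal space is smooth, spin and stably parallelizable, and its Pontryagin forms vanish identically. The Bianchi identities are thus satisfied with a trivial gauge bundle.

\subsection{\sc Stable $AdS_d$ Solutions in the 10D Heterotic $SO(16)\times SO(16)$}

Here $\kappa=-1$, and we take $\M$ to be a closed hyperbolic spin manifold, or a point. For $d=4,5,7$ one has $q_2=10$ and $\beta=(d-1)/4$. For $d=3$ one has $q_2>10$ and $\beta=(q_2-8)/4$. At fixed $q_2$, a large magnetic flux $h_3$ gives $g_s\sim h_3^{-1/2}$ and radii of order $h_3^{1/2}$.

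The right--hand side of eq.~\eqref{P1star} is now positive. By eq.~\eqref{test}, and by the results on tensor and vector modes, all perturbations of the metric, the dilaton and the two--form are stable as soon as $\beta\geq\frac34$.

This includes $AdS_7\times S_3$, for which an $\ell=1$ instability was reported in \cite{bms}. For that harmonic $\lambda=6$, $L^2=6$ and $f=1+8/X+2/(X+30)$, whose zeros give
\begin{equation}
m^2L^2=156\pm24\sqrt{10}\ >\ 0\ .
\end{equation}
If one continues the $\ell\geq2$ equations to $\ell=1$, one also finds the root $X=2\rho_2=8$ of the factor that cancels in $r_2$. It corresponds to $m^2L^2=-12$, below the BF value $-9$, and accounts for the reported violation. However, eq.~\eqref{residual} shows that this solution is the residual diffeomorphism, which has $K_2=0$ exactly when $X=2\rho_2$. It is therefore pure gauge. The same phenomenon is familiar from Freund--Rubin spheres \cite{fr}.

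The gauge fields do impose a condition. The lowest transverse vectors on $S_3$ are the Killing vectors, with $x_2=q_2-2$. They form two triplets with opposite values of $c$, and by eq.~\eqref{gauge} one triplet gives adjoint scalars with
\begin{equation}
m^2=q_2-2-\sqrt{q_2(q_2-2)}\ ,\qquad-1<m^2\leq8-4\sqrt5<-\frac34\ . \label{adjoint}
\end{equation}
All higher transverse vectors have $x_2\geq\frac94(q_2-2)>q_2$, and give $m^2>0$. The vacuum is thus stable precisely when the mass \eqref{adjoint} obeys the BF bound, a condition that itself implies $\beta>\frac34$. For $d=3$ the condition is $9q_2^2-128q_2+256\geq0$. Consequently \emph{$AdS_d\times S_3\times\M$ is stable for $d=7$ and $d=5$, is unstable for $d=4$, and is stable for $d=3$ if and only if}
\begin{equation}
q_2\geq\frac{16}9\big(4+\sqrt7\big)\ .
\end{equation}
For $d=5$ the complex--structure moduli of the surface $\M$ remain massless at this order.

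The four--dimensional instability can be removed by a free quotient. Let the quaternion group $Q_8$ act on $S_3=SU(2)$ by multiplication, on the side that rotates the tachyonic triplet. The action is free, and no vector of that triplet is invariant. Hence \emph{$AdS_4\times S_3/Q_8\times\M_3$ is stable for every closed oriented hyperbolic three--manifold $\M_3$}.

The same adjoint scalars are present in $AdS_4\times S_3\times S_3$, which was analyzed in \cite{brs} with the gauge fields switched off. There $\beta=\frac34$, and one of the two spheres has $q\geq5$, so that its triplet has $m^2\leq3-\sqrt{15}<-\frac34$. Once gauge fluctuations are included, that vacuum needs a projection for every ratio of the fluxes.

\section{\sc Conclusions}

We have reduced the bosonic spectra of the $AdS\times S_3\times\M$ vacua of the three non--tachyonic models to a few algebraic equations, and we have located their roots at all Kaluza--Klein levels. No free quotient of $S_7$ cures the orientifold vacuum of \cite{ms,gm}. The internal space $\RP_3\times S_4$, with an additional magnetic flux, is instead stable throughout the intervals \eqref{intervals}. In the heterotic model $AdS_7\times S_3$ is stable as it stands, and it has stable counterparts in five, four and three dimensions. Each of the three models thus has infinite families of smooth, perturbatively stable vacua with arbitrarily small coupling and curvature.

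These statements concern linear perturbations of the two--derivative theory with its leading tadpole potential. In the orientifold vacua \eqref{intervals} no scalar saturates the BF bound, and $m^2L^2$ depends on the fluxes only through $\mu$. We therefore expect stability to survive $\alpha'$ and loop corrections at fixed $\mu$ and large flux, although we have not computed these corrections.

We do not claim non--perturbative stability. The ratio of the electric repulsion to the gravitational attraction on a probe D1 brane is $\frac12L\sqrt{-q_1}=\sqrt{(\mu+6)/(\mu+4)}$, which exceeds one. The orientifold vacua should then decay by brane nucleation, as in \cite{ab} and in line with the conjecture of \cite{ov}. Since they have no classical instability, they provide backgrounds in which that tunneling process can be studied consistently.

\end{document}
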